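# Odd automorphisms of vertex-transitive graphs: all cubic graphs, and criteria in higher valency

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All graphs and groups are finite. An automorphism of a graph is *odd* if it is an odd permutation of the vertex set $V$. We write $m_2$ for the largest power of 2 dividing $m$. Dihedral 2-groups have order at least 8.

### Previous results

Hujdurović, Kutnar and Marušič [7] asked which vertex-transitive graphs have odd automorphisms. They treated graphs of order twice a prime and arc-transitive circulants. For Cayley graphs they used the fact that a regular group contains an odd permutation exactly when its Sylow 2-subgroups are nontrivial and cyclic.

The strongest result I know is that of Kutnar and Marušič [9]. They treated cubic *arc-transitive* graphs, with an answer for each of the 17 types of Conder and Nedela [2]. They left open the cubic vertex-transitive graphs with two edge orbits, whose vertex stabilisers can be arbitrarily large.

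### New results

The first theorem solves the problem completely in valency 3. An arc-transitive group on a cubic graph has *class $2^2$* if its edge stabilisers are cyclic of order 4.

**Theorem A.** *Let $X$ be a connected cubic graph with $2n$ vertices, and let $G\le \operatorname{Aut}X$ be vertex-transitive. Then $G$ contains an odd automorphism if and only if one of the following holds.*

- (a) *$n$ is odd, $G$ has a vertex-intransitive subgroup of index 2, and $G$ is not of class $2^2$.*
- (b) *$n$ is odd, $|G_v|=12$, and $G$ has a vertex-transitive subgroup of index 2.*
- (c) *$n$ is even, $G_v=1$, and the Sylow 2-subgroups of $G$ are cyclic.*
- (d) *$n$ is even, $|G_v|\in\{2,4,6\}$, the Sylow 2-subgroups of $G$ are dihedral or semidihedral, and $G$ has a vertex-transitive subgroup of index 2.*

In [9], a graph with $n$ even has an odd automorphism only if it has a semiregular automorphism of order $|V|_2$. Case (d) contains graphs of a new kind. The truncated Coxeter graph has 84 vertices and automorphism group $\mathrm{PGL}_2(7)$. It satisfies (d), but has no semiregular automorphism of order 4.

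Theorem A also corrects the entry for type $\{4^2\}$ in the arXiv version of [9]. Section 4 gives a counterexample to that entry.

The second theorem extends the eight 4- and 5-arc-transitive types of [9] to every odd valency.

**Theorem B.** *Let $X$ be a connected graph of odd valency $d\ge3$ with $2n$ vertices, and let $G\le\operatorname{Aut}X$ be 4-arc-transitive. If $d=5$ and $G$ is 5-arc-transitive, then $G$ has no odd element. In every other case, $G$ has an odd element if and only if $X$ is bipartite and $n$ is odd.*

The last two theorems concern arbitrary transitive groups, so they apply in every valency.

**Theorem C.** *Let $G$ be a transitive permutation group on $V$ with $|V|_2\ge 4|G_v|_2$.*

1. *If $G$ contains an odd permutation, then some 2-element of $G$ has a cycle of length at least $|V|_2$.*
2. *Suppose that $|V|$ is a power of 2, or that $G$ has a semiregular subgroup of order $2|G_v|_2$. Then $G$ contains an odd permutation if and only if it contains a semiregular element of order $|V|_2$.*

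*For every degree $2^k\ge8$, both statements fail if the constant 4 is replaced by 2.*

Part 2 applies to the automorphism group of every Cayley graph that satisfies the inequality. It also shows that a vertex-transitive graph of order $2^k$ with $|(\operatorname{Aut}X)_v|_2\le2^{k-2}$ has an odd automorphism exactly when it is a circulant.

Under a stronger inequality, no semiregular subgroup is needed.

**Theorem D.** *Let $G$ be a transitive permutation group on $V$. Let $S\le P$ be Sylow 2-subgroups of $G_v$ and $G$ respectively, and let $c\in P$ have maximal order. Suppose that $|V|_2\ge4|S|^2$. Then $G$ contains an odd permutation if and only if all of the following hold:*

1. *$P=S\langle c\rangle$;*
2. *$S\cap\langle c\rangle$ acts by even permutations on the cosets of $S$ in $G_v$;*
3. *$P\cap G'$ acts by even permutations on the orbit $v^P$.*

The proofs do not use the main theorem of [9]. Only Theorem B depends on the classification of finite simple groups, through a theorem of Weiss.

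## 2. Parity tools

We use two standard facts.

- **(T1)** A 2-group of order at least 8 having an involution with centraliser of order 4 is dihedral or semidihedral [8, III.14.23 and III.11.9]. In these groups every noncentral involution has a centraliser of order 4.
- **(T2)** A 2-group with no normal Klein four-subgroup has a cyclic subgroup of index at most 2 [6, Theorem 5.4.10].

If $G$ is transitive on $V$ and $t\in G$, double counting gives
$$|\mathrm{Fix}(t)|=|C_G(t)|\,|t^G\cap G_v|/|G_v|. \tag{1}$$

Write $\operatorname{sgn}_\Omega$ for the sign character of an action on $\Omega$.

**Lemma 1.** *Let $\Omega\to B$ be an equivariant map whose fibres $\Omega_b$ all have size $m$. Let $b_i$ represent the cycles of $g$ on $B$, and let $\ell_i$ be their lengths. Then*
$$\operatorname{sgn}_\Omega(g)=\operatorname{sgn}_B(g)^m\prod_i\operatorname{sgn}_{\Omega_{b_i}}(g^{\ell_i}).$$

*Proof.* If $g^{\ell_i}$ has $c_i$ cycles on $\Omega_{b_i}$, then $g$ has $c_i$ cycles above the cycle of $b_i$. They contribute $(-1)^{m\ell_i-c_i}=(-1)^{m(\ell_i-1)}(-1)^{m-c_i}$. ∎

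We record three special cases.

- **(P1)** If $g$ interchanges two sets $U,W$ of size $n$, then $\operatorname{sgn}_{U\cup W}(g)=(-1)^n\operatorname{sgn}_U(g^2)$.
- **(P2)** If a transitive group contains an odd permutation, then the stabiliser of any block of even size induces an odd permutation on that block.
- **(P3)** $\operatorname{sgn}_{A\times B}=\operatorname{sgn}_A^{|B|}\operatorname{sgn}_B^{|A|}$.

For $A\le G$ and a homomorphism $\mu:A\to\{\pm1\}$, let $\operatorname{tr}_A^G\mu$ be $\mu$ composed with the transfer. Thus
$$(\operatorname{tr}_A^G\mu)(g)=\prod_i\mu(t_ig^{\ell_i}t_i^{-1}), \tag{2}$$
where the cosets $At_i$ represent the cycles of $g$ on the coset space $G/A$, and $\ell_i$ are their lengths. If $\mu$ extends to a homomorphism $\chi:G\to\{\pm1\}$, then $\operatorname{tr}_A^G\mu=\chi^{|G:A|}$. For $B\le A\le G$, Lemma 1 gives
$$\operatorname{sgn}_{G/B}=\operatorname{sgn}_{G/A}^{|A:B|}\cdot\operatorname{tr}_A^G(\operatorname{sgn}_{A/B}). \tag{3}$$

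Write $X(v)$ for the neighbourhood of $v$.

**Lemma 2.** *Let $G$ be arc-transitive on a graph $X$ of odd valency $d$. For an edge $e$, let $\lambda_e$ be the sign character of $G_e$ on the $2d$ arcs starting at an end of $e$. Then*
$$\operatorname{sgn}_V=\operatorname{tr}_{G_e}^G\lambda_e .$$
*Consequently, if $t$ is an odd involution, every 2-subgroup of $C_G(t)$ stabilises an edge $f$ with $t\in G_f$ and $\lambda_f(t)=-1$.*

*Proof.* Let $\Omega=\{(v,u,w):u,w\in X(v)\}$. Project first to $v$. The fibre $X(v)\times X(v)$ has odd size, and $G_v$ acts evenly on it by (P3). So $\operatorname{sgn}_\Omega=\operatorname{sgn}_V$.

Now project to the edge $vu$. The fibres have even size $2d$, so $\operatorname{sgn}_\Omega=\operatorname{tr}_{G_e}^G\lambda_e$.

For an odd involution $t$, the number of edges $f$ as in the statement is therefore odd. A 2-subgroup of $C_G(t)$ permutes these edges, so it fixes one. ∎

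**Lemma 3.** *Let $G$ be transitive of degree $2n$, with $|G_v|\in\{2,4,6\}$. Suppose that $G_v$ is generated by $|G_v|/2$ distinct involutions, all conjugate in $G$ to $t$. Then condition (d) of Theorem A holds if and only if $t$ is odd and $|C_G(t)|_2=4$.*

*Proof.* Under either condition, $t$ lies outside a transitive subgroup $K$ of index 2. Hence $|t^G\cap G_v|=|G_v|/2$, and (1) gives $|\mathrm{Fix}(t)|=|C_G(t)|/2$.

Suppose that $t$ is odd and $|C_G(t)|_2=4$. Then $|\mathrm{Fix}(t)|\equiv2\pmod4$, so $n$ is even. Thus $|G|_2\ge8$, and (T1) gives (d).

Conversely, assume (d). The central involution of a Sylow 2-subgroup is a square, so it lies in $K$. Hence $t$ is noncentral in every Sylow 2-subgroup containing it, and $|C_G(t)|_2=4$. So $|\mathrm{Fix}(t)|\equiv2\pmod 4$, and $t$ is odd. ∎

## 3. Theorem A when $G$ is not arc-transitive

If $G_v=1$, a nontrivial 2-element is odd exactly when its order is $|G|_2$. For $n$ even this is (c). For $n$ odd every involution is odd, and the even elements form an intransitive subgroup of index 2, so (a) holds.

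Assume now that $G_v\ne1$ and that $G$ is not arc-transitive. By connectedness, $G_v$ acts nontrivially on $X(v)$. So it fixes one neighbour $v'$ and interchanges the other two. Since $G_v=G_{v'}$, we have $v''=v$. The edges $vv'$ form an invariant perfect matching $M$, and $G$ is transitive on the arcs outside $M$.

### The vertex stabiliser

Lemmas 4 and 5 are essentially known. The arguments go back to Tutte [13] and Sims [12]; see also Djoković [4]. We prove them in the form we need.

Write $v\to w$ if $w\in X(v')\setminus\{v\}$. This digraph has in-degree and out-degree 2, and $v\to w$ if and only if $w'\to v'$. An *$i$-route* is a directed walk of length $i$.

**Lemma 4.** *For some $k\ge1$, the group $G$ is regular on $k$-routes. Hence, for $0\le i\le k$, the stabiliser of an $i$-route has order $2^{k-i}$.*

*Proof.* Let $k\geq 1$ be maximal such that $G$ is transitive on $k$-routes. By maximality, an element $h$ fixing a $k$-route fixes both of its forward extensions. So $h$ fixes pointwise the set $W$ of vertices reachable from the end of the route.

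No arc of the digraph leaves $W$, so by counting degrees none enters it. Therefore $W\cup\{w':w\in W\}$ is closed under adjacency in $X$, and $h=1$. ∎

Choose a route $(v_0,\dots,v_{k+1})$ and $g\in G$ with $v_i^g=v_{i+1}$ for $0\le i\le k$. Put $v_i=v_0^{g^i}$ for all $i\in\mathbb Z$. Let $x_i$ be the unique involution fixing $v_{i-k+1},\dots,v_i$. Then $x_i^g=x_{i+1}$, and $x_i$ moves $v_{i+1}$.

It follows that, for $0\le j-i<k$, the group $\langle x_i,\dots,x_j\rangle$ is the stabiliser of $(v_{j-k+1},\dots,v_i)$ and has order $2^{j-i+1}$. In particular,
$$H:=G_{v_0}=\langle x_0,\dots,x_{k-1}\rangle .$$
For $1\le j<k$, the groups $\langle x_0,\dots,x_{j-1}\rangle$ and $\langle x_1,\dots,x_j\rangle$ are distinct subgroups of index 2 in $\langle x_0,\dots,x_j\rangle$. Hence
$$[x_0,x_j]\in\langle x_1,\dots,x_{j-1}\rangle. \tag{4}$$
Put $e=v_0v_0'$ and $x=x_{\lfloor k/2\rfloor}$. Then $|G_e|=2^{k+1}$.

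**Lemma 5.** *The involution $x$ is central in $H$. If $k\in\{1,3\}$, it is central in $G_e$.*

*Proof.* Suppose that $H$ is nonabelian, and let $c\ge1$ be minimal with $w=[x_0,x_c]\ne1$. By (4), $w\in x_m\langle x_{m+1},\dots,x_{c-1}\rangle$ for some $1\le m<c$. So $t=x_{m+c}$ commutes with $x_c$ but not with $w$.

Suppose that $m+c<k$. Then (4) gives $x_0^t=x_0y$ with $y\in\langle x_1,\dots,x_{m+c-1}\rangle$. This $y$ commutes with $x_m,\dots,x_c$. Hence $w^t=[x_0y,x_c]=w^y=w$, a contradiction. Thus $k\le m+c\le2c-1$. So $c>\lfloor k/2\rfloor$, and $x\in Z(H)$.

If $k=1$, then $|G_e|=4$. If $k=3$, then $\langle x\rangle$ is the stabiliser of $(v_{-1},v_0,v_1)$. This is the pointwise stabiliser of $X(v_0)\cup X(v_0')$, which is normal in $G_e$. ∎

### Parity

The next lemma deals with all large stabilisers at once.

**Lemma 6.** *Let $G_e\le K\le G$, and let $U\subseteq V$ be a $K$-invariant union of edges of $M$. If $x$ is odd on $U$, then $k\le2$ and $|C_K(x)|_2=4$.*

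*Proof.* Since $x$ is odd on $U$, it reverses an odd number of matching edges in $U$. So a Sylow 2-subgroup $C$ of $C_K(x)$ stabilises one of them, say $ww'$.

Put $j=\lceil k/2\rceil$, and suppose that $h\in C_w$ fixes a $j$-route starting at $w$. Then $h$ also fixes its image under $x$, which starts at $w'$. Reversing this image and replacing each vertex by its partner gives a $j$-route ending at $w$, again fixed by $h$. So $h$ fixes a $2j$-route, and $h=1$.

Thus $C_w$ is semiregular on the $2^j$ routes of length $j$ starting at $w$, and
$$|C|\le2^{\lceil k/2\rceil+1}.$$
By Lemma 5, $|C|\ge2^k$, and $|C|\ge2^{k+1}$ when $k\in\{1,3\}$. These bounds force $k\le2$ and $|C|=4$. ∎

The generators $x_i$ of $H$ are all conjugate to $x$. So Lemmas 3 and 6 show that **$H$ contains an odd element if and only if (d) holds.**

Suppose that $G$ has an intransitive subgroup $K=\ker\chi$ of index 2, with orbits $U\ni v_0$ and $W$. Either every edge of $M$ joins $U$ to $W$, or none does. In the first case $V\cong M\times\{U,W\}$, so (P3) gives
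$$\operatorname{sgn}_V=\chi^n. \tag{5}$$
In the second case $n$ is even. Hence (a) implies that $G$ has an odd element.

It remains to show that (a) holds if $H$ consists of even elements and $G$ does not. Take $K$ to be the subgroup of even elements. It contains $H$, so it is intransitive. Suppose for a contradiction that $n$ is even.

By (5), no matching edge joins $U$ to $W$. So $G_e\le K$, and by connectedness all other edges join $U$ to $W$. Let $b$ reverse such an edge at $v_0$, and put $y=b^2\in H$. Since $b$ is odd, (P1) gives $\operatorname{sgn}_U(y)=-1$.

On $K$ we have $\operatorname{sgn}_U=\operatorname{sgn}_W$. So this character is $G$-invariant, and its kernel $K_0$ is normal of index 4 in $G$. Since $H\not\le K_0$, no $x_i$ lies in $K_0$. Lemma 6 gives $k\le2$ and $|C_K(x)|_2=4$.

The element $y\neq1$ fixes an arc outside $M$, so $k=2$. Since $x_0x_1\in K_0$, we have $y\in\{x_0,x_1\}$. Thus $|C_K(y)|_2=4$.

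Let $P$ be a Sylow 2-subgroup of $G$ containing $b$. Then $|P|\ge16$, so $P\cap K_0$ contains a subgroup $Z$ of order 4 that is normal in $P$. Since $|\operatorname{Aut}Z|_2=2$, the square $y=b^2$ centralises $Z$. So $\langle y\rangle\times Z$ is a subgroup of order 8 in $C_K(y)$, a contradiction. ∎

**Remark.** In this setting, with $n$ odd, (a) says that $X$ is bipartite or that $M$ is an edge cut. Indeed, all edges of $M$ join $U$ to $W$, and the other edges form one orbit. Conversely, an edge cut of a connected graph determines its two sides, so an invariant cut gives an invariant partition.

## 4. Theorem A when $G$ is arc-transitive

By Tutte [13], $G$ is regular on $s$-arcs for some $s\le5$, and $|G_v|=3\cdot2^{s-1}$. We use the seven standard presentations [1, 5], which are reproduced in [9, §2.2].

In each presentation $G=\langle G_v,a\rangle$, where $a$ reverses an edge $e=uv$, and $h\in G_v$ has order 3. Except in class $2^2$, the square $a^2$ lies in the commutator subgroup $G_v'$. Indeed, either $a^2=1$, or $G_v\cong S_4$ and $a^2\in O_2(G_v)$.

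**Class $2^2$.** Here $G_e=\langle a\rangle$, and $a$ acts on the six arcs of Lemma 2 with cycles of lengths 2 and 4. So $\lambda_e=1$, and $G$ has no odd element. Also $G_v=\langle h,a^2\rangle$ lies in every subgroup of index 2, so none of (a)–(d) holds.

For the other classes, we first show that **$G_v$ contains an odd element if and only if (b) or (d) holds.**

**$s=1$.** The stabiliser has odd order.

**$s=2$.** Here $G_v\cong S_3$ and $|G_e|=4$. Let $t$ generate $G_{uv}$, so that $G_e\le C_G(t)$. If $t$ is odd, Lemma 2 gives $|C_G(t)|_2=4$. Now apply Lemma 3.

**$s=3$.** Here $G_v=\langle h,q\rangle\times\langle p\rangle\cong S_3\times C_2$, with $p^a=q$. If $G_v$ has an odd element, the even elements of $G$ form a transitive subgroup of index 2.

Let $K$ be any transitive subgroup of index 2. Then $p,q\notin K$ and $pq\in K$, so $|p^G\cap G_v|=4$. By (1), $|\mathrm{Fix}(p)|=|C_G(p)|/3$. This is divisible by 4, because $G_v\le C_G(p)$. So $p$ is odd exactly when $n$ is odd, which gives (b).

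**$s=4$.** Here $G_v\cong S_4$, and $a$ conjugates an element of $O_2(G_v)\le G_v'$ to a transposition of $S_4$. So every homomorphism $G\to\{\pm1\}$ is trivial on $G_v$.

**$s=5$.** Here $G_v=\langle h,p,q,r,r'\rangle$, where $p$ is a central involution, $q=p^a$, $r=q^h$ and $r'=r^a$. It suffices to show that $p$ is even.

The group $G_{uv}=\langle p,q,r,r'\rangle$ has order 16 and centre $Z=\langle p,q\rangle$. The subgroup $Z$ fixes $X(u)\cup X(v)$ pointwise. Every element of $G_e\setminus G_{uv}$ interchanges $p$ with $q$, and $rZ$ with $r'Z$.

We claim that $|C_{G_e}(y)|\le8$ whenever $\lambda_e(y)=-1$.

- If $y\in G_{uv}$, then $y\in rZ\cup r'Z$. So its centraliser in $G_e$ is a proper subgroup of $G_{uv}$.
- If $y\notin G_{uv}$, then $y$ acts nontrivially on both $Z$ and $G_{uv}/Z$. So $|C_{G_{uv}}(y)|\le4$.

This proves the claim. Since $p$ centralises a group of order 16, Lemma 2 shows that $p$ is even.

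**Conclusion.** By connectedness, $G$ has an intransitive subgroup of index 2 exactly when $X$ is bipartite. In that case (P1) and $a^2\in G_v'$ give $\operatorname{sgn}_V(a)=(-1)^n$. So (a) is sufficient.

Conversely, suppose that $G$ has an odd element and $G_v$ does not. Then $a$ is odd and the even elements form an intransitive subgroup, so (a) holds. This completes the proof of Theorem A. ∎

### A correction for type $\{4^2\}$

Theorem 1.3 of the arXiv version of [9] says that a graph of type $\{4^2\}$ has odd automorphisms if and only if $n$ is odd. The proof there reduces to bipartite graphs, but the statement omits this condition. The condition is needed, as the following example shows.

The graph F234B is non-bipartite and has a 4-regular group $K$ of class $4^2$ [2, 9]. The order $|K|=234\cdot24$ is prime to 5.

Potočnik and Spiga [11] prove the following for a connected vertex-transitive graph of valency at least 3 and an odd prime $p$. Any given group of automorphisms is the largest group that lifts to some finite connected regular cover whose covering group is a $p$-group. Apply this to $K$ with $p=5$, obtaining a cover $\tilde X$ and a lifted group $\tilde K$.

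By Tutte's bound, $\tilde K$ has index at most 2 in $\operatorname{Aut}\tilde X$. The covering group is the normal Sylow 5-subgroup of $\tilde K$, so it is normal in $\operatorname{Aut}\tilde X$. Hence every automorphism projects, and $\operatorname{Aut}\tilde X=\tilde K$.

Thus $\tilde X$ has type $\{4^2\}$, and $n$ is odd. A regular cover of odd degree of a non-bipartite graph is non-bipartite. By Theorem A, $\tilde X$ has no odd automorphism.

## 5. Proof of Theorem B

Theorem A covers $d=3$, so let $d\ge5$. Let $e=uv$ be an edge, and let $s$ be maximal such that $G$ is $s$-arc-transitive.

We use Weiss's classification [14, 15]; see also [3]. It gives $d=q+1$ with $q=2^f$, and $s\in\{4,5\}$. Put $L_0=\mathrm{PSL}_3(q)$ if $s=4$, and $L_0=\mathrm{Sp}_4(q)$ if $s=5$. The amalgam $(G_u,G_v;G_{uv})$ is that of the stabilisers of an incident point and line of the associated generalised polygon, in a collineation group containing $L_0$. For $q=4$ we also use that $(G_v,G_e;G_{uv})$ is the amalgam of an arc-transitive group between $L_0$ and $\operatorname{Aut}L_0$ on the incidence graph [10, 16].

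In particular, with $E_v=O_2(G_v)$ and $U=E_uE_v$, the following hold.

- $E_v$ is elementary abelian of order $q^{s-2}$, and $|E_u\cap E_v|=q^{s-3}$.
- $U\le G_v'$, the exponent of $U$ is 4, and every involution of $U$ lies in $E_u\cup E_v$.
- $G_{uv}/U$ has cyclic Sylow 2-subgroups, induced by field automorphisms.
- $G_v$ induces a subgroup of $\mathrm{P\Gamma L}_2(q)$ on $X(v)$.

Let $T$ be a Sylow 2-subgroup of $G_e$. Then $S=T\cap G_{uv}$ is a Sylow 2-subgroup of $G_v$. Let $\varepsilon:G_e\to\{\pm1\}$ have kernel $G_{uv}$. By Lemma 1, $\operatorname{tr}_{G_e}^G\varepsilon$ is the sign character on the arcs of $X$.

**Step 1: computing $\lambda_e$.** Let $q\ge8$. Field automorphisms act on $\mathbb F_q$ inside the simple group $\mathrm{GL}_f(2)$. So $\mathrm{P\Gamma L}_2(q)$ acts evenly on the projective line, and (P1) gives $\lambda_e=\varepsilon$.

Let $q=4$. Elements of $U$ are even on both $X(u)$ and $X(v)$, and elements of $S\setminus U$ are odd on both. So $\lambda_e$ is trivial on $S$. For $a\in T\setminus S$, (P1) shows that $\lambda_e(a)=-1$ exactly when $a^2\in U$.

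- If $s=5$, then $T/U\cong\operatorname{Out}(\mathrm{Sp}_4(4))\cong C_4$. So $\lambda_e=1$, and $G$ has no odd element. This is the exceptional case of the theorem.
- If $s=4$, then $T/U$ embeds in $\operatorname{Out}(\mathrm{PSL}_3(4))\cong S_3\times C_2$. So $\lambda_e=\varepsilon$.

From now on we exclude the exceptional case. Then $\lambda_e=\varepsilon$, so the signs on vertices and on arcs agree. If $X$ is bipartite, $\varepsilon$ extends to the bipartition character $\chi$, and $\operatorname{sgn}_V=\chi^{nd}=\chi^n$, as required.

It remains to prove that $S$ has no odd element. For then $G_v$ has none, and an odd element of $G$ forces $X$ to be bipartite. The claim is clear if $S=U$, and in particular if $q=8$.

**Step 2: $q\ge16$.** Suppose that $S$ has an odd element. The $S$-orbits on arcs that are not closed under reversal come in isomorphic pairs. So $S$ induces an odd permutation on an orbit containing both $(w,z)$ and $(z,w)$, for some edge $wz$.

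The $E_v$-orbit of $(w,z)$ is a block of size $2^r$, say. Its stabiliser acts on it inside $\mathrm{AGL}_r(2)$, which is perfect for $r\ge3$. So (P2) gives $|E_v:E_v\cap G_{wz}|\le4$. Since $G_{wz}/E_wE_z$ has cyclic Sylow 2-subgroups, the group $A=E_v\cap E_wE_z$ has order at least $q^{s-2}/8$.

The subgroup $A$ lies in $E_w\cup E_z$, hence in one of these two groups. An element of $S$ reversing $wz$ normalises $A$ and interchanges $E_w$ and $E_z$. So $A\le E_w\cap E_z$. This gives $q\le8$, a contradiction.

**Step 3: $q=s=4$ and $S\neq U$.** Now $T$ is a Sylow 2-subgroup of $\operatorname{Aut}\mathrm{PSL}_3(4)$. We have $S=U\langle\phi\rangle$ for a field automorphism $\phi$. Also $T$ contains $\langle\phi\rangle\times D_{16}$, where the second factor is a Sylow 2-subgroup of $\operatorname{Aut}\mathrm{PSL}_3(2)\cong\mathrm{PGL}_2(7)$.

Suppose that $\phi$ is odd. By Lemma 2, $\langle\phi\rangle\times D_{16}$ stabilises an edge $wz$ reversed by $\phi$. The stabiliser $D$ of the arc $(w,z)$ in this group is a complement to $\langle\phi\rangle$, so $D\cong D_{16}$.

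The normal subgroup $D\cap E_wE_z$ of $D$ has cyclic quotient and exponent at most 4, so it is isomorphic to $D_8$. Its involutions lie in $E_w\cup E_z$ and commute with $\phi$, which interchanges these two groups. So they all lie in the abelian group $E_w\cap E_z$. This is impossible in $D_8$. ∎

## 6. Proof of Theorem C

**Proposition 7.** *Let $P$ be a transitive 2-group of permutations of $\Omega$, of degree $N\ge2^{j+2}$, with point stabilisers of order at most $2^j$. Suppose that $P$ contains an odd permutation. Then:*

1. *$P$ contains an $N$-cycle, and hence has a unique system $\Omega_i$ of blocks of each size $2^i\le N$;*
2. *$\operatorname{sgn}_{\Omega_i}=\operatorname{sgn}_\Omega$ for $0\le i\le j$;*
3. *$P$ induces on $\Omega_j$ a cyclic group, or a dihedral group in its natural action.*

*Proof.* We use induction on $N$. Let $Q=P_\omega$. An odd semiregular element of $P$ is an $N$-cycle, which settles the case $Q=1$.

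**Case $|Q|=2$.** Write $Q=\langle t\rangle$ and $C=C_P(t)$. Here $N\ge8$ and $|\mathrm{Fix}(t)|=|C|/2$.

If $t$ is odd, then $|C|=4$. By (T1), $P$ has a cyclic subgroup of index 2. Its involution is central in $P$, so it meets $Q$ trivially and is regular.

Suppose that $t$ is even and that $P$ has no $N$-cycle. Then an odd element is not semiregular, so one of its even powers is conjugate to $t$. Thus $t$ is a square in $C$. The group $C/Q$ acts regularly on the block $\mathrm{Fix}(t)$, so it is cyclic by (P2). Since $t\in\Phi(C)$, the group $C$ is cyclic. But $Z(P)\le C$, so $t$ is central in $P$, contradicting faithfulness.

So $P$ has a regular cyclic subgroup of index 2. We may take $\Omega=\mathbb Z/N$, with $P$ generated by $z\mapsto z+1$ and $t:z\mapsto az$, where $a\in\{-1,\,N/2-1,\,N/2+1\}$.

For the first two values of $a$, the element $t$ has exactly two fixed points on each of $\Omega_0,\dots,\Omega_j$, so it is odd on each. For the third value, $t$ is even on $\Omega$ and trivial on $\Omega_1$. The translation is odd on each $\Omega_i$, and $a\equiv\pm1\pmod{N/2}$. Statements 2 and 3 follow.

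**Case $|Q|\ge4$.** Now $j\ge2$ and $N\ge16$. A normal cyclic subgroup meets $Q$ trivially, so it has index at least 4. By (T2), $P$ has a normal four-subgroup $E$.

Suppose that $E$ is semiregular. Then $\Omega=E\times I$ with $|I|$ even. The normaliser of $E$ in $\mathrm{Sym}(\Omega)$ is generated by $E\wr\mathrm{Sym}(I)$ and by $\operatorname{Aut}E$ acting on the first coordinate. All these permutations are even, a contradiction.

So the $E$-orbits have size 2, and $E\cap Q=\langle t\rangle$ for a noncentral involution $t$. The group $C=C_P(t)$ has index 2 and contains $Q$. It therefore has two orbits, and $t$ acts trivially on the orbit $\Delta=\omega^C$.

The induced group $C^\Delta$ has degree $N/2$ and stabilisers of order at most $2^{j-1}$. It contains an odd permutation by (P2). By induction, $\operatorname{sgn}_\Delta=\operatorname{sgn}_{\Delta/E}$ on $C$, where $\Delta/E$ is the set of $E$-orbits in $\Delta$. Both sets have even size, so (3) gives
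$$\operatorname{sgn}_\Omega=\operatorname{sgn}_{\Omega/E}.$$

Hence the group induced by $P$ on $\Omega/E$ contains an odd permutation. It has degree $N/2$ and order at most $|P|/4$, so its stabilisers have order at most $2^{j-1}$. Induction applies again.

Choose $g\in P$ inducing a full cycle on $\Omega/E$. Then $g$ is odd on $\Omega$, so it is an $N$-cycle rather than a product of two $N/2$-cycles. Statements 2 and 3 follow from the corresponding statements for $\Omega/E=\Omega_1$. ∎

**Proof of Theorem C.** Suppose that $G$ contains an odd permutation. Then a Sylow 2-subgroup $P$ induces an odd permutation on one of its orbits. This orbit has size at least $|V|_2$, and its point stabilisers have order at most $|G_v|_2$. By Proposition 7, some $c\in P$ is a full cycle on it. This proves part 1, and also the forward implication of part 2 when $|V|$ is a power of 2.

Suppose that $R$ is a semiregular subgroup of order $2|G_v|_2$, and choose $P\ge R$. Then $|R|\,|\langle c\rangle|>|P|$, so $R$ contains the involution of $\langle c\rangle$. Hence $\langle c\rangle$ is semiregular, and its order is $|V|_2$.

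Conversely, a semiregular element of order $|V|_2$ has an odd number of cycles, all of even length. So it is odd.

For sharpness, let $N=2^k\ge8$. On $\mathbb Z/(N/2)$ define $c:z\mapsto z+1$ and $r:z\mapsto1-z$. Put $K=\langle c^2\rangle$ and
$$P=\langle K\times K,\ (c,r),\ \sigma\rangle\le\langle c,r\rangle\wr\langle\sigma\rangle,$$
where $\sigma$ swaps two copies of $\mathbb Z/(N/2)$. Modulo $K\times K$, the elements of $P$ in the base group are $(1,1)$, $(c,r)$, $(r,c)$ and $(cr,cr)$. So $P$ is transitive of degree $N$, with stabilisers of order $N/2$.

The element $(c,r)$ is odd, since $r$ consists of $N/4$ transpositions. For $(y,z)\sigma\in P$, the product $yz$ lies in $K$ or is a reflection, so it is not an $N/2$-cycle. Hence $P$ has no $N$-cycle. ∎

## 7. Proof of Theorem D

For a 2-group $P$, let $Y$ be its set of elements of maximal order, and put $P_0=\langle Y\rangle$. For $Q\le P$, write $\theta_Q=\operatorname{sgn}_{P/Q}$.

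**Lemma 8.** *Suppose that $|P:Q|\ge4|Q|^2$ and $\theta_Q\ne1$. Then $|P:P_0|\le2$, every element of $Y$ is a full cycle on $P/Q$, and*
$$Y=\{y\in P_0:\theta_Q(y)=-1\}.$$
*Moreover, if $\iota:P\to\{\pm1\}$ has kernel $P_0$, then $\theta_Q$ and $\iota$ agree on $Q$.*

*Proof.* Apply Proposition 7 to the group induced on $\Omega=P/Q$, with $2^j=|Q|$. Let $b\in P$ induce a full cycle, and let $m$ be its order in $P$. Let $F$ be the kernel of $P$ on $\Omega_j$. Then $|F|\le|Q|^2\le m/4$.

For $y\in P$ and $f\in F$ we have
$$(yf)^{|F|}=y^{|F|}.$$
This follows by induction on $|F|$: factor out a central subgroup of order 2 contained in $F$, and then square.

Hence $b^if$ has order $m$ for $i$ odd, and smaller order for $i$ even. An element outside $\langle b\rangle F$ induces a reflection on $\Omega_j$, so its order is at most $2|F|<m$. Therefore
$$Y=\{b^if: i\text{ odd},\ f\in F\},\qquad P_0=\langle b\rangle F.$$
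By Proposition 7(2), $\theta_Q(b^if)=(-1)^i$.

An element of $Y$ is a full cycle on $\Omega_j$ and is odd on each of $\Omega_{j-1},\dots,\Omega_0$. So it is a full cycle on each of these in turn.

Finally, $Q$ fixes a point of $\Omega_j$. So $Q\cap P_0$ acts trivially on $\Omega_j$, while each element of $Q\setminus P_0$ acts as a reflection with two fixed points. Such a reflection is odd, since 4 divides $|\Omega_j|$. ∎

**Proof of Theorem D.** Put $\chi=\operatorname{sgn}_V$, $\theta=\theta_S$ and $\delta=\operatorname{sgn}_{G_v/S}$. Applying (3) in two ways to $G/S$ gives
$$\chi\cdot\operatorname{tr}_{G_v}^G\delta=\operatorname{tr}_P^G\theta .$$

If $\delta=1$, put $\theta_0=1$. Otherwise put $S_0=S\cap\ker\delta$ and $\theta_0=\theta_{S_0}$. In the latter case $G_v/S_0\cong G_v/S\times G_v/\ker\delta$ has sign character $\delta$, by (P3). So (3) gives $\operatorname{tr}_{G_v}^G\delta=\operatorname{sgn}_{G/S_0}=\operatorname{tr}_P^G\theta_0$. In both cases
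$$\chi=\operatorname{tr}_P^G(\theta\theta_0).$$

If $\theta_0\ne1$, then Proposition 7(2), applied to $P/S_0$, gives $\theta_0=\theta$. Thus $\chi\ne1$ requires $\theta\ne1$ and $\theta_0=1$.

By Lemma 8, $\theta\ne1$ is equivalent to condition 1. Likewise, $\theta_0\neq1$ if and only if $\delta\ne1$ and $P=S_0\langle c\rangle$. Given condition 1, comparing orders shows that this happens exactly when condition 2 fails. So conditions 1 and 2 are necessary, and when they hold,
$$\chi=\operatorname{tr}_P^G\theta,\qquad\theta\ne1 .$$

Condition 3 says that $\theta$ is trivial on $P\cap G'$. Equivalently, $\theta$ extends to a homomorphism $G\to\{\pm1\}$. If it does, then $\chi$ equals that extension, because $|G:P|$ is odd. So the three conditions are sufficient.

Finally, suppose that $\chi\ne1$. We show that $\chi|_P=\theta$, which gives condition 3.

The nontrivial character $\chi|_P$ is a product of characters $\theta_Q$, one for each $P$-orbit on $V$. Each such $Q$ is conjugate in $G$ to a subgroup of $S$, so Lemma 8 applies whenever $\theta_Q\neq1$. Each nontrivial factor equals $-1$ on $Y$, and so is $\theta$ or $\theta\iota$.

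Suppose that $\chi|_P\ne\theta$. Then $\iota\ne1$, some factor $\theta_Q$ equals $\theta\iota$, and $\chi|_P\in\{\theta\iota,\iota\}$.

- Suppose that $\chi|_P=\theta\iota$. By Lemma 8, $\chi$ is trivial on $S$, and hence on $Q$. But $\chi|_Q=\theta_Q|_Q=\iota|_Q$, which is nontrivial because $P=QP_0$.
- Suppose that $\chi|_P=\iota$, so that $\chi(c)=1$. Evaluate $\chi(c)=(\operatorname{tr}_P^G\theta)(c)$ by (2). Each element $t_ic^{\ell_i}t_i^{-1}$ lies in $P\cap\ker\chi=P_0$. By Lemma 8, its $\theta$-value is $-1$ exactly when it has maximal order, that is, when $\ell_i=1$. Since $|G:P|$ is odd, this occurs an odd number of times. So $\chi(c)=-1$.

Both cases are contradictory, so $\chi|_P=\theta$. ∎

## References

1. M. Conder, P. Lorimer, Automorphism groups of symmetric graphs of valency 3, *J. Combin. Theory Ser. B* 47 (1989), 60–72.
2. M. Conder, R. Nedela, A refined classification of symmetric cubic graphs, *J. Algebra* 322 (2009), 722–740.
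3. A. Delgado, B. Stellmacher, Weak $(B,N)$-pairs of rank 2, in *Groups and Graphs: New Results and Methods*, Birkhäuser, 1985.
4. D. Ž. Djoković, A class of finite group-amalgams, *Proc. Amer. Math. Soc.* 80 (1980), 22–26.
5. D. Ž. Djoković, G. L. Miller, Regular groups of automorphisms of cubic graphs, *J. Combin. Theory Ser. B* 29 (1980), 195–230.
6. D. Gorenstein, *Finite Groups*, Harper and Row, 1968.
7. A. Hujdurović, K. Kutnar, D. Marušič, Odd automorphisms in vertex-transitive graphs, *Ars Math. Contemp.* 10 (2016), 427–437.
8. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
9. K. Kutnar, D. Marušič, Odd extensions of transitive groups via symmetric graphs, arXiv:1608.07749.
10. G. L. Morgan, On vertex stabilisers in symmetric quintic graphs, arXiv:1209.5248.
11. P. Potočnik, P. Spiga, Lifting a prescribed group of automorphisms of graphs, arXiv:1801.02340.
12. C. C. Sims, Graphs and finite permutation groups, *Math. Z.* 95 (1967), 76–86.
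13. W. T. Tutte, A family of cubical graphs, *Proc. Cambridge Philos. Soc.* 43 (1947), 459–474.
14. R. Weiss, Groups with a $(B,N)$-pair and locally transitive graphs, *Nagoya Math. J.* 74 (1979), 1–21.
15. R. Weiss, The nonexistence of 8-transitive graphs, *Combinatorica* 1 (1981), 309–311.
16. R. Weiss, Presentations for $(G,s)$-transitive graphs of small valency, *Math. Proc. Cambridge Philos. Soc.* 101 (1987), 7–20.
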